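\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sharp limits on thin accretion disks of non-linear electrodynamics black holes from the shadow and the charge, with M87* and Sgr A* from EHT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black holes in non-linear electrodynamics (NLE) are usually compared with observations one Lagrangian at a time. We derive limits on the Novikov-Thorne disk of a static, electrically charged black hole that hold for every Lagrangian with a Maxwell limit whose wave speeds outside the horizon are real and not superluminal. First, we find the exact maximum of the binding energy of stable circular orbits at a given shadow radius $b$. It is below $10.6\%$ for $b\ge3\sqrt{3/2}\,M$, whereas the supremum is $100\%$ for every smaller $b$. The $1\sigma$ shadow sizes from EHT give less than $7.15\%$ for Sgr A* and $7.88\%$ for M87*. Second, the largest disk efficiency at a given charge is the Reissner-Nordstr\"om value if $Q^2\le5M^2/4$, and the supremum is $100\%$ otherwise. Third, for $Q\le M$ no such theory exceeds Maxwell theory in flux, temperature or differential luminosity at any radius. For the rational NLE model we prove that the disk dims with the coupling $\beta$ in an explicit range, and we show that the shadow of the spacetime metric sets no upper limit on $\beta$.
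\end{abstract}

\maketitle

\section{Introduction}

The Event Horizon Telescope (EHT) has measured the sizes of the dark regions of M87* and Sgr A* \cite{EHT1,EHT2}. These measurements restrict the charge of a black hole and the fields around it \cite{Koch,Vag}. Accretion offers a second probe. In the thin disk model of Novikov, Page and Thorne \cite{NT,PT}, the metric and the accretion rate fix the emitted flux, and the binding energy at the inner edge fixes the efficiency.

Non-linear electrodynamics (NLE) goes back to Born and Infeld \cite{BI} and now includes a large number of models. Uniyal, Pantig and \"Ovg\"un \cite{UPO} studied Kruglov's rational model \cite{Kruglov}. They found numerically, for three values of the coupling $\beta$, that the flux, temperature and differential luminosity fall as $\beta$ grows, and they quoted EHT limits on $\beta$. Later papers treat other Lagrangians and the birefringence of light, again model by model \cite{UCFO,dePaula,COV,FGV,KSHY}.

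Some model-independent results are known. Energy conditions give $b\le3\sqrt3M$ for the shadow radius \cite{CGP,YL}, $r\le6M$ for the innermost stable circular orbit \cite{CS}, and bounds on photon ring observables \cite{WGC}. Russo and Townsend used causality to classify the horizons of NLE black holes \cite{RT}. To our knowledge, neither the largest efficiency compatible with a given shadow or charge nor a pointwise bound on the flux is known for a general NLE.

In this paper we obtain all three. Result 1 is the exact maximum of the binding energy at a given shadow radius, which turns the EHT data into a limit independent of the Lagrangian. Result 2 is the exact maximum of the efficiency at a given charge. Result 3 compares the flux of two theories at every radius, and proves and extends the trend seen in Ref.~\cite{UPO}. We use $G=c=1$ and signature $(-,+,+,+)$. A prime means $d/dr$.

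\section{Nonlinear electrodynamics black hole}

Consider the action
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac{R}{2\kappa^2}+\mathcal L(\mathcal F)\right],\qquad \mathcal F=\tfrac14F_{\mu\nu}F^{\mu\nu},
\end{equation}
with $\mathcal L\simeq-\mathcal F$ for weak fields. For a radial electric field $\mathcal E$, Gauss's law gives $D=\partial\mathcal L/\partial\mathcal E=C/r^2$, and we take $C>0$. The energy density $\rho=D\mathcal E-\mathcal L$ obeys $d\rho/dD=\mathcal E$. The Einstein equations reduce to \cite{RT}
\begin{equation}\label{einstein}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),\qquad (rf)'=1-\sigma,\qquad \sigma=\kappa^2r^2\rho .
\end{equation}
Put $x=r^{-2}$, and describe the theory by the \emph{profile} $p(x)=\kappa^2C\mathcal E/2$. Then
\begin{equation}\label{metric}
\sigma=\frac2x\int_0^xp\,d\tilde x,\qquad f=1-\frac{2M}{r}+\frac1r\int_r^\infty\sigma\,d\tilde r .
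\end{equation}
Maxwell theory has $p=Q^2x$ with $Q^2=\kappa^2C^2/2$, and gives the Reissner-Nordstr\"om (RN) metric.

One polarization of light, the ordinary one, follows null geodesics of Eq.~\eqref{einstein}. The other follows null geodesics of the same metric with its angular part divided by $v^2$ \cite{Boillat,Novello}. Here $v$ is its speed across the field lines,
\begin{equation}
v^2=\frac{\mathcal L_{\mathcal F}}{\mathcal L_{\mathcal F}+2\mathcal F\mathcal L_{\mathcal{FF}}}=\frac{d\ln\mathcal E}{d\ln D}=\frac{d\ln p}{d\ln x}.
\end{equation}
We assume only that $0\le v^2\le1$. Precisely, a locally Lipschitz profile is called \emph{admissible} if
\begin{equation}\label{adm}
p\ \text{is nondecreasing},\qquad p/x\ \text{is nonincreasing},\qquad \lim_{x\to0}p/x=Q^2\in(0,\infty).
\end{equation}
An admissible black hole is the metric \eqref{metric} with such a profile and with a largest zero $r_h>0$ of $f$. Equation \eqref{adm} is needed only for $r\ge r_h$, since $p$ can be continued as a constant inside.

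The rational model of Refs.~\cite{Kruglov,UPO} is $\mathcal L=-\mathcal F/(1+2\beta\mathcal F)$. With $\nu=\beta\mathcal E^2$ it has
\begin{equation}\label{rational}
\frac{\mathcal E}{D}=(1-\nu)^2,\qquad \beta D^2=\frac{\nu}{(1-\nu)^4},\qquad v^2=\frac{1-\nu}{1+3\nu},
\end{equation}
so it is admissible for all $\beta\ge0$. Born-Infeld theory is admissible too. So is every causal self-dual theory with a Maxwell limit, by Eq.~(2.33) of Ref.~\cite{RT}.

Equation \eqref{adm} gives $p\le\sigma<2p$ and $\sigma\le Q^2x$. Define
\begin{equation}
h=rf'=1-f-\sigma,\qquad y=\frac hf,\qquad w=x\frac{d\sigma}{dx}=2p-\sigma .
\end{equation}
Then
\begin{equation}\label{basic}
0<w\le\sigma\le\frac{Q^2}{r^2},\qquad (rh)'=2w .
\end{equation}
Since $h(r_h)\ge0$ and $rh\to2M$, we have $0<h<2M/r$ outside the horizon. Comparison with the RN metric of the same $M$ and $Q$ gives
\begin{equation}\label{compare}
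1-\frac{2M}{r}<f\le f_{\rm RN},\qquad h\ge h_{\rm RN},\qquad \sigma\le\sigma_{\rm RN},\qquad w\le w_{\rm RN}.
\end{equation}

The extremal profiles found below are Maxwellian at small $x$, but they have corners and regions with $v=0$. Neither feature matters for sharpness. Average $\xi^{-1}p(\xi x)$ over $\xi$ with a smooth weight concentrated near $\xi=1$, and take a convex combination with a small amount of $Q^2x$. The result is smooth and admissible, has the same $Q$, and has $0<v^2\le1$. It defines a smooth Lagrangian by a Legendre transform. At fixed $M$, its metric equals the original one at large $r$ and is as close to it as we like in $C^2$ on compact intervals.

\section{Null geodesics and the shadow}

An ordinary ray with impact parameter $\ell$ turns where $f/r^2=\ell^{-2}$. The shadow radius $b$ for a distant observer is therefore given by
\begin{equation}\label{shadow}
b^{-2}=\max_{r>r_h}\frac{f}{r^2}.
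\end{equation}
For the other polarization $f$ is replaced by $v^2f\le f$, so its shadow is at least as large. Thus $b$ is the radius of the region that is dark in both polarizations. Equation \eqref{compare} gives $b<3\sqrt3M$, in agreement with Refs.~\cite{CGP,YL}.

This affects the limits on $\beta$ in Ref.~\cite{UPO}, which are based on the shadow \eqref{shadow}. The constants $Q$ and $C$ are treated there as independent, but Eq.~\eqref{einstein} forces $Q^2=\kappa^2C^2/2$. For that solution $b<3\sqrt3M$ for all $\beta$. Moreover, $\mathcal E/D\to0$ as $\beta\to\infty$, so $b\to3\sqrt3M$ by dominated convergence in Eq.~\eqref{metric}. No measurement of $b$ that allows the Schwarzschild value can bound $\beta$ from above. The limits in Ref.~\cite{UPO} were obtained from an expansion of $f$ to first order in $\beta C^2/r^4$, which is not small at the photon sphere for the values quoted. What the shadow does limit is the disk, as we now show.

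\section{Thin accretion disk model}

\subsection{Novikov-Thorne accretion model}

Timelike circular geodesics exist where $y<2$. Their angular velocity, specific energy and specific angular momentum satisfy
\begin{equation}\label{orbit}
\Omega^2=\frac{h}{2r^2},\qquad E^2=\frac{2f}{2-y}=\frac{2(1-\sigma)}{(1+y)(2-y)},\qquad L^2=\frac{r^2y}{2-y},\qquad E'=\Omega L' .
\end{equation}
Also $(E-\Omega L)^2=f-h/2$. Differentiating with the help of Eq.~\eqref{basic} gives
\begin{equation}\label{stab}
K\equiv(E-\Omega L)L'=\frac{S}{\sqrt{2h}\,(2f-h)},\qquad S=f\,[\,2w-h(2y-1)\,].
\end{equation}
An orbit is stable if $S>0$ and marginally stable if $S=0$. Orbits with $y\le1/2$ are stable. By Eq.~\eqref{compare} and $h<2M/r$, this includes all orbits with $r\ge6M$ (compare Ref.~\cite{CS}).

On an interval of stable orbits, $E$ and $L$ decrease inward, so $y$ stays away from $2$. The interval cannot reach the horizon, because $y=d\ln f/d\ln r$ is unbounded there. It therefore ends at a marginally stable orbit, which has a lower energy than the rest of the interval. The disk occupies the outermost interval $(r_{\rm in},\infty)$. Its efficiency is $\eta=1-E(r_{\rm in})$, and the Page-Thorne flux \cite{PT} is
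\begin{equation}\label{flux}
F=\frac{\dot M}{4\pi r}\frac{-\Omega'}{(E-\Omega L)^2}\int_{r_{\rm in}}^rK\,d\tilde r=\frac{\dot M A}{4\pi r^3}\int_{r_{\rm in}}^rK\,d\tilde r,\qquad A=\frac{3h-2w}{\sqrt{2h}\,(2f-h)} .
\end{equation}
We set $F=0$ for $r\le r_{\rm in}$. The temperature is proportional to $F^{1/4}$, and the differential luminosity is $dL_\infty/d\ln r=4\pi r^2EF$.

We need some known facts about RN orbits \cite{PQR}. With $q=Q^2/M^2$ and $s=Mr/Q^2$, one has $S_{\rm RN}=2\Pi/r^4$, where
\begin{equation}\label{cubic}
\Pi=Mr^3-6M^2r^2+9MQ^2r-4Q^4=Q^4\left[\left(q-\tfrac54\right)s^3+\tfrac14(5s-4)(s-2)^2\right].
\end{equation}
For $q>5/4$, this is positive for all $s\ge1$. For $q<5/4$, both $\Pi$ and $\Pi'$ are negative at $s=2$. Hence for $q\le5/4$ there is exactly one zero $r_{\rm RN}\ge2Q^2/M$, and $\Pi>0$ beyond it. For $q\le1$ we have $\Pi(4M)\le0$, so $r_{\rm RN}\ge4M$. Finally, $S_{\rm RN}=2Mf/r-2h^2$ shows that $f_{\rm RN}>0$ and $y_{\rm RN}\le1$ wherever $s\ge2$ and $\Pi\ge0$.

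\subsection{Binding energy at a given shadow radius}

We compare an arbitrary admissible black hole with an explicit two-parameter family, and then optimize over that family.

\emph{The comparison metric.} Let $r_m$ be any marginally stable orbit. In this subsection $y\in(1/2,2)$ and $E$ denote the values at $r_m$, and $x_m,p_m,\sigma_m,f_m$ are evaluated there. Define
\begin{equation}\label{barp}
\bar p(x)=p_m\min(x/x_0,1),\qquad x_0=x_m(2-\sigma_m/p_m)\in(0,x_m].
\end{equation}
The function $J(x)=\int_0^x(p-\bar p)\,d\tilde x$ vanishes at $0$ and, by the choice of $x_0$, at $x_m$. It is nondecreasing for $x\ge x_m$ and nonincreasing on $[x_0,x_m]$, because $p$ is monotone. So $J\ge0$ for $x\ge x_0$. On $(0,x_0]$ the ratio $(p-\bar p)/x$ is nonincreasing, so $J\ge\min\{J(0),J(x_0)\}=0$. Hence $\bar\sigma\le\sigma$ everywhere.

Let $\bar f$ solve $(r\bar f)'=1-\bar\sigma$ with $\bar f(r_m)=f_m$, and let $\bar M$ be its mass. From $r(f-\bar f)=\int_r^{r_m}(\sigma-\bar\sigma)\,d\tilde r$ we get
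\begin{equation}\label{order}
f\ge\bar f\quad\text{for }r\le r_m,\qquad M\ge\bar M .
\end{equation}
The metric $\bar f$ is RN outside $r_0=x_0^{-1/2}\ge r_m$, with $\bar Q^2=(1-a)r_0^2/2$ and $a=1-2p_m$. Inside $r_0$ it is a Schwarzschild-anti-de Sitter metric with the solid angle deficit of a global monopole \cite{BV}:
\begin{equation}\label{core}
\bar f=a-\frac{2m}{r}+\lambda r^2,\qquad \lambda=\frac{1-a}{6r_0^2},\qquad \bar M=m+\frac23(1-a)r_0 .
\end{equation}

At $r_m$ the two metrics share $f$, $h$ and $w$. The condition $S=0$ reads $r^2f''=f(2y^2-3y)$, and matching gives
\begin{equation}\label{match}
a=\frac{f_m(2-y)(1+2y)}{2},\qquad \frac{m}{r_m}=\frac{f_my(2-y)}{3},\qquad \lambda r_m^2=\frac{f_my(2y-1)}{6}.
\end{equation}
All three are positive. Put $\mu=m/a$ and $r_0=3\mu u/2$, and define
\begin{equation}\label{ke}
k(y)=\frac{4y^3(2y-1)}{(2-y)(1+2y)^3},\qquad e(y)=\frac{4}{(2-y)^2(1+2y)},\qquad \delta=\frac{ku^2}{2}.
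\end{equation}
Equations \eqref{orbit}, \eqref{core} and \eqref{match} become
\begin{equation}\label{param}
r_m=\frac{3\mu}{2}\Big(2+\frac1y\Big),\quad \lambda=\frac{ak}{27\mu^2},\quad a=\frac1{1+\delta},\quad \bar M=a\mu(1+\delta u),\quad E^2=\frac{e}{1+\delta}.
\end{equation}
The condition $r_0\ge r_m$ means $u\ge2+1/y$.

On $[3\mu,r_m]$ we have $f\ge\bar f>0$, so $r=3\mu$ lies outside the horizon. Equation \eqref{shadow} then gives $b^{-2}\ge\bar f(3\mu)/9\mu^2=a(1+k)/27\mu^2$. Combining this with $M\ge\bar M$ yields the key inequality
\begin{equation}\label{key}
\frac{27M^2}{b^2}\ge\Psi(y,u)\equiv\frac{(1+k)(1+\delta u)^2}{(1+\delta)^3}.
\end{equation}

\emph{Orbits with $y\ge1$.} The function $\Psi$ increases with $u$ for $u>1$, since
\begin{equation}
\partial_u\ln\Psi=\frac{6\delta(u-1)}{u(1+\delta)(1+\delta u)}.
\end{equation}
At $u=2+1/y$ one finds $\delta/(1+\delta)=2y(2y-1)/(2+y+2y^2)$ and
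\begin{equation}
\Psi=\frac{9y^2(2+11y+18y^2)}{(2+y+2y^2)^3}=2+\frac{(2-y)(16y^5+56y^4+10y^3-29y^2-16y-8)}{(2+y+2y^2)^3}.
\end{equation}
The last term is positive for $1\le y<2$. So if $b\ge3\sqrt{3/2}\,M$, that is $27M^2/b^2\le2$, every marginally stable orbit has $y<1$.

\emph{Optimization for $1/2<y\le1$.} From Eq.~\eqref{ke},
\begin{equation}\label{der}
\frac{d\ln k}{dy}=\frac{6(3y-1)}{y(1+2y)(2y-1)(2-y)}>0,\qquad \frac{d\ln e}{dk}=\frac{y(2y-1)}{3k}=\frac{(2-y)(1+2y)^3}{12y^2}\ge\frac94 .
\end{equation}
Fix $E^2<8/9=e(1/2)$. Then $\delta=e/E^2-1>\ln[e/e(1/2)]\ge9k/4$. Each $y$ therefore determines a unique $u$, and $u>2$. Write $\psi(y,E)$ for the resulting value of $\Psi$. It is strictly decreasing in $E$. Differentiating at fixed $E$, where $d\delta=(1+\delta)\,d\ln e$, gives
\begin{equation}\label{sign}
\frac{\partial\ln\psi}{\partial k}=\frac{(u-1)[\mathcal R(y)-\mathcal G(u)]}{2(1+k)(1+\delta u)},\qquad \mathcal R=9+\frac{11}{2y}+\frac1{y^2},\qquad \mathcal G=\frac{u^3-2}{u-1}.
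\end{equation}
The function $\mathcal G=u^2+u+1-(u-1)^{-1}$ increases for $u>1$. Let $U(y)>1$ be the root of $\mathcal G(U)=\mathcal R(y)$, and define
\begin{equation}\label{curve}
E_*^2(y)=\frac{e}{1+kU^2/2},\qquad b_*(y)=\frac{3\sqrt3\,M\,(1+kU^2/2)^{3/2}}{\sqrt{1+k}\,(1+kU^3/2)} .
\end{equation}
At $y=1/2$ these take the Schwarzschild values $8/9$ and $3\sqrt3M$.

We claim that $E_*$ is strictly decreasing. With $z=1/y\in[1,2]$,
\begin{equation}
\mathcal R-\mathcal G\left(z+\tfrac73\right)=\frac29-\frac z6+\frac1{z+4/3}>0 .
\end{equation}
So $U>z+7/3$, and $0<dU/dz<(2z+11/2)/(2U+1)<1$. Using $U>z+2$ and Eq.~\eqref{der}, we have at $u=U$
\begin{equation}
-2\frac{d\ln U}{d\ln k}<\frac{(2y-1)(2-y)}{3(3y-1)}<1,\qquad \frac{\delta}{1+\delta}>\frac{2y(2y-1)}{2+y+2y^2}.
\end{equation}
It follows that
\begin{equation}
\frac{d\ln E_*^2}{d\ln k}=\frac{y(2y-1)}3-\frac{\delta}{1+\delta}\left(1+2\frac{d\ln U}{d\ln k}\right)<-\frac{y^2(2y-1)(1-y)(1+2y)}{(3y-1)(2+y+2y^2)}\le0,
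\end{equation}
which proves the claim.

By Eq.~\eqref{sign}, $\partial_y\psi$ has the sign of $U(y)-u$, which is the sign of $E-E_*(y)$. Hence, for any $y_1\in(1/2,1]$, the function $\psi(\,\cdot\,,E_*(y_1))$ is smallest at $y_1$, where it equals $27M^2/b_*^2(y_1)$. The derivative of this minimum with respect to $y_1$ is $\partial_E\psi\,dE_*/dy_1>0$, so $b_*$ is strictly decreasing. Also $27M^2/b_*^2(3/4)>\Psi(3/4,11/3)>2.06$. Every $b$ in $[3\sqrt{3/2}\,M,3\sqrt3M)$ thus equals $b_*(y_b)$ for a unique $y_b\in(1/2,3/4)$.

If a marginally stable orbit had $E<E_*(y_b)$, Eq.~\eqref{key} would give
\begin{equation}
\frac{27M^2}{b^2}\ge\psi(y,E)>\psi(y,E_*(y_b))\ge\frac{27M^2}{b^2},
\end{equation}
a contradiction. So $E\ge E_*(y_b)$ on all marginally stable orbits, and hence on all stable orbits.

\emph{Sharpness.} Any $\mu>0$, $y\in(1/2,2)$ and $u>2+1/y$ define an admissible profile $\bar p$ through Eqs.~\eqref{barp} and \eqref{param}. The metric has a horizon because $m>0$. The function $r(\bar f-\bar h/2)$ has slope $a$ inside $r_0$, and slope $1-2\bar Q^2/r^2\ge a$ outside. Its only zero is $r=3\mu$. That is therefore the only critical point of $\bar f/r^2$, and Eq.~\eqref{key} is an equality. Inside $r_0$, with $\zeta=r/\mu$,
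\begin{equation}
S=\frac{2a^2}{\zeta^2}\left[\frac{k}{27}\zeta^3(4\zeta-15)+\zeta-6\right].
\end{equation}
The bracket vanishes at $r_m/\mu>15/4$ and increases from there, so all orbits in $(r_m,r_0]$ are stable.

Now take $y=y_b$ and $u=U(y_b)$. Then $k<27/625$ and $U<4.4$, so $\delta u<2$. This is equivalent to $r_0>2\bar Q^2/\bar M$. By the facts after Eq.~\eqref{cubic}, stability at $r_0$ persists for all $r>r_0$. So $r_{\rm in}=r_m$, and the bound is attained by the disk.

Finally, let $u\to\infty$ at fixed $y$. Then $E\to0$ and $\Psi\to2+2/k$, uniformly on compact intervals of $y$. As $y$ ranges over $(1/2,2)$, this limit takes every value above $2$. By the intermediate value theorem, any prescribed $\Psi>2$ is realized for all large $u$, with $E\to0$. We have proved:

\medskip\noindent\textbf{Result 1.} \emph{Let an admissible black hole have $b\ge3\sqrt{3/2}\,M$, and let $b_*(y_b)=b$ with $b_*$ as in Eq.~\eqref{curve}. Then every stable circular orbit has $E\ge E_*(y_b)$. In particular
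\begin{equation}
\eta\le1-E_*(y_b),
\end{equation}
and equality is attained for every such $b<3\sqrt3M$. For every $b<3\sqrt{3/2}\,M$ there are admissible black holes with stable circular orbits of arbitrarily small $E$.}\medskip

The bound does not involve $Q$. The deep orbits in the last statement may be separated from the outer disk by a gap. Since $U>2+1/y$, the maximizer is not RN: its disk extends into the non-linear region.

\subsection{Constraints with the EHT observations of M87* and Sgr A*}

For Sgr A*, the EHT data give $b\ge4.55M$ at $1\sigma$ and $b\ge4.21M$ at $2\sigma$ \cite{EHT2,Vag}. For M87* they give $b=3\sqrt3(1\pm0.17)M$ \cite{Koch}, so $b\ge4.31M$. Both $b_*$ and $E_*$ decrease with $y$. Any $y$ with $b_*(y)$ below the observed limit therefore gives a valid bound. Table~\ref{tab} lists such points, obtained by substitution in Eq.~\eqref{curve}.

\begin{table}[h]
\begin{tabular}{lccccc}
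\hline\hline
 & lower limit on $b/M$ & $y$ & $U$ & $b_*/M$ & binding energy $1-E$\\
\hline
Sgr A* ($1\sigma$) & 4.55 & 0.565 & 4.130 & 4.549 & $<7.15\%$\\
M87* ($1\sigma$) & 4.31 & 0.598 & 4.036 & 4.300 & $<7.88\%$\\
Sgr A* ($2\sigma$) & 4.21 & 0.612 & 3.999 & 4.207 & $<8.20\%$\\
threshold & $3\sqrt{3/2}\simeq3.674$ & 0.721 & 3.762 & 3.673 & $<10.57\%$\\
\hline\hline
\end{tabular}
\caption{Limits on all stable circular orbits, valid for every admissible theory and every charge.}\label{tab}
\end{table}

For comparison, the Schwarzschild efficiency is $5.72\%$, and a prograde disk around a Kerr black hole of spin $0.5M$ has $8.21\%$ \cite{BPT}. No admissible static black hole within the $2\sigma$ range of Sgr A* can imitate the efficiency of that spin or a higher one.

These numbers assume that the source is static and that the EHT size measures the region dark in both polarizations. The actual flows of both sources are not thin disks. The table limits the binding energy that their geometry allows, not their present luminosity.

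\subsection{Efficiency at a given charge}

Let $Q^2\le5M^2/4$. At $r_{\rm RN}$ the RN metric has $w=\sigma$, $S=0$ and $1/2<y\le1$. Equations \eqref{orbit} and \eqref{stab} then give
\begin{equation}
E_{\rm RN}^2(r_{\rm RN})=\frac{4}{4+3y^2-2y^3}\ge\frac45 ,
\end{equation}
with equality at $Q^2=5M^2/4$. Write $\eta_{\rm RN}=1-E_{\rm RN}(r_{\rm RN})$.

Suppose that an admissible black hole has a timelike circular orbit at $r_{\rm RN}$. There, Eq.~\eqref{compare} gives $y\ge y_{\rm RN}>1/2$ and
\begin{equation}
2w\le2w_{\rm RN}=h_{\rm RN}(2y_{\rm RN}-1)\le h(2y-1).
\end{equation}
So this orbit is not stable, and $r_{\rm in}\ge r_{\rm RN}$.

Next use the second form of $E^2$ in Eq.~\eqref{orbit}. The product $(1+y)(2-y)$ has its maximum $9/4$ at $y=1/2$ and decreases afterwards. If $y_{\rm RN}(r_{\rm in})\ge1/2$, Eq.~\eqref{compare} gives $E(r_{\rm in})\ge E_{\rm RN}(r_{\rm in})\ge E_{\rm RN}(r_{\rm RN})$. Otherwise $y_{\rm RN}=1/2$ at some $\hat r\in(r_{\rm RN},r_{\rm in})$, and
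\begin{equation}
E^2(r_{\rm in})\ge\frac89\left(1-\frac{Q^2}{r_{\rm in}^2}\right)\ge\frac89\left(1-\frac{Q^2}{\hat r^2}\right)=E_{\rm RN}^2(\hat r)\ge E_{\rm RN}^2(r_{\rm RN}).
\end{equation}
In both cases $\eta\le\eta_{\rm RN}$.

Equality holds for the profile \eqref{barp} with $\bar Q=Q$, $\bar M=M$ and $r_0=r_m=r_{\rm RN}$. By Eq.~\eqref{match} it has $m>0$, so it is a black hole even when $Q>M$.

Now let $Q^2>5M^2/4$, and set $M=1$. The function $y_{\rm RN}=2(r-q)/(r^2-2r+q)$ has its maximum $n$ at $r_1$, where
\begin{equation}
r_1=q+\sqrt{q(q-1)},\qquad n=\frac1{r_1-1}\in(0,2),\qquad f_{\rm RN}(r_1)=\frac{2}{(n+1)(n+2)}.
\end{equation}
Choose any $r_2\in(0,r_1)$. Take $f=f_{\rm RN}$ for $r\ge r_1$, and $f=f_{\rm RN}(r_1)(r/r_1)^n$ on $[r_2,r_1]$. The junction is $C^2$ because $y_{\rm RN}'(r_1)=0$. The identity $2p=1-f+r^2f''/2$ gives, on $[r_2,r_1]$,
\begin{equation}
2p=1-\tfrac12(2-n)(1+n)f,\qquad 2x\frac{dp}{dx}=\tfrac n4(2-n)(1+n)f>0 .
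\end{equation}
The remaining condition $x\,dp/dx\le p$ reads $(4-n^2)(1+n)f\le4$. It holds because the left side is at most $2(2-n)$.

For $r<r_2$ keep $p$ constant. The profile is then admissible, and $f=a-2m/r+\lambda r^2$ in this region, with $6m/r_2=h-r^2f''=n(2-n)f(r_2)>0$. So there is a horizon inside $r_2$.

All orbits with $r\ge r_1$ are stable by Eq.~\eqref{cubic}. Those in $[r_2,r_1]$ are stable because $L^2=nr^2/(2-n)$ increases. The disk therefore reaches $r_2$ without a gap, and $E^2(r_{\rm in})\le2f(r_2)/(2-n)$. This tends to zero with $r_2$. We have proved:

\medskip\noindent\textbf{Result 2.} \emph{If $Q^2\le5M^2/4$, every admissible black hole has $r_{\rm in}\ge r_{\rm RN}$ and
\begin{equation}
\eta\le\eta_{\rm RN}\le1-\frac{2}{\sqrt5}\simeq10.56\% .
\end{equation}
The value $\eta_{\rm RN}$ is attained at every such charge. If $Q^2>5M^2/4$, the supremum of $\eta$ over admissible black holes with these $M$ and $Q$ is $1$.}\medskip

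The number $5/4$ is known as the point where the stable regions of an RN naked singularity merge \cite{PQR}. Result 2 shows that it also governs the black holes of all admissible theories.

\subsection{Energy flux, temperature and differential luminosity}

Take two admissible profiles $p_0$ and $p_1$, with the same $M$ and $\dot M$ and with charges at most $M$. Assume that
\begin{equation}\label{hyp}
\Delta_p=p_0-p_1\ge0\quad\text{and}\quad \Delta_p/x\ \text{is nondecreasing in }x,\qquad\text{for }r\ge4M .
\end{equation}
The profiles $p_\tau=p_0-\tau\Delta_p$, $0\le\tau\le1$, are admissible. They have horizons by Eq.~\eqref{compare}. Define
\begin{equation}
\Delta_\sigma=-\partial_\tau\sigma=\frac2x\int_0^x\Delta_p\,d\tilde x,\qquad \Delta_f=-\partial_\tau f=\frac1r\int_r^\infty\Delta_\sigma\,d\tilde r .
\end{equation}
By Eq.~\eqref{hyp}, $\Delta_\sigma/x$ is also nondecreasing, and
\begin{equation}\label{deltas}
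0\le\Delta_f\le\Delta_\sigma\le\Delta_p,\qquad \partial_\tau h=\Delta_f+\Delta_\sigma\ge0,\qquad \partial_\tau w=\Delta_\sigma-2\Delta_p\le0 .
\end{equation}

Let $r_e\in[4M,6M]$ be the inner edge for $p_1$. As $\tau$ decreases, $w$ does not decrease, while $h$ and $y$ do not increase. By Eq.~\eqref{stab}, all orbits with $r>r_e$ are then stable for every $\tau$. We will show that $EA\int_{r_e}^rK\,d\tilde r$ is nonincreasing in $\tau$.

\emph{Range of the variables.} For $r\ge r_e$ put $\omega=w/h$. From Eq.~\eqref{compare} and $Q\le M$,
\begin{equation}\label{range}
y\ge\frac{2M}{r-M},\qquad \omega\le\frac{M}{2(r-M)}\le\frac y4 .
\end{equation}
Stability means $2y-1\le2\omega$, so $y\le2/3$. Both $h$ and $y$ decrease with $r$, because $rh'/h=2\omega-1$ and $ry'/y=2\omega-1-y$. Moreover
\begin{equation}\label{theta}
K=\sqrt{2h}-fA=\sqrt{2h}\,(1-\theta),\qquad \theta=\frac{3-2\omega}{2(2-y)},\qquad 0\le1-\theta\le\frac{2-3y}{4(2-y)} .
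\end{equation}

\emph{The local factor.} Direct differentiation gives
\begin{align}
h\,\partial_\tau\ln A&=\frac{3\Delta_f+\Delta_\sigma+4\Delta_p}{3-2\omega}-\frac{\Delta_f+\Delta_\sigma}{2}+\frac{y(3\Delta_f+\Delta_\sigma)}{2-y},\label{dA}\\
h\,\partial_\tau\ln E&=\frac{y\,[(2y-1)\Delta_f+\Delta_\sigma]}{2(2-y)}\in\left[0,\frac{y\,\Delta_p}{2-y}\right].\label{dE}
\end{align}
In Eq.~\eqref{dA}, replace $\Delta_f$ by $\Delta_\sigma$, and then $\Delta_\sigma$ by $\Delta_p$. The relevant coefficient is positive at each step. Hence
\begin{equation}\label{local}
h\,\partial_\tau\ln(EA)\le\gamma(y)\Delta_p,\qquad \gamma(y)=\frac{16}{6-y}-1+\frac{5y}{2-y}.
\end{equation}
The function $\gamma$ is increasing, and
\begin{equation}\label{const}
\gamma(y)(1-\theta)\le\frac{11}{24}.
\end{equation}
Indeed, by Eq.~\eqref{theta} it suffices that $24-212y+578y^2-119y^3\ge0$. For $y\le2/3$ the left side is at least $24-212y+498y^2$, which has no real root.

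\emph{The integrand.} From Eqs.~\eqref{theta} and \eqref{dA},
\begin{equation}
-\frac{h\,\partial_\tau K}{\sqrt{2h}}=\frac{3\Delta_f+\Delta_\sigma+4\Delta_p}{2(2-y)}-\frac{1+\theta}{2}(\Delta_f+\Delta_\sigma)+\theta y\,\frac{(1+y)\Delta_f+\Delta_\sigma}{2-y}.
\end{equation}
Drop the last term and use $\theta\le3/[2(2-y)]$. This gives
\begin{equation}\label{dK}
-\frac{h\,\partial_\tau K}{\sqrt{2h}}\ge\frac{8\Delta_p-(1-2y)\Delta_f-(5-2y)\Delta_\sigma}{4(2-y)}\ge\left(\frac14+\frac{5y}8\right)\Delta_p\ge\left(\frac14+\frac{5M}{4r}\right)\Delta_p .
\end{equation}
For the second inequality, the middle expression is at least $(1+2y)\Delta_p/[2(2-y)]$ when $y\le1/2$, and at least $2\Delta_p/3$ when $1/2\le y\le2/3$. The third inequality follows from Eq.~\eqref{range}.

\emph{Integration.} Let $r_e\le\tilde r\le r$. Since $r^2\Delta_p$ is nonincreasing and $rh$ is increasing,
\begin{equation}
\frac{\Delta_p(\tilde r)}{h(\tilde r)}\ge\frac{r}{\tilde r}\,\frac{\Delta_p(r)}{h(r)} .
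\end{equation}
Also $\gamma(y(r))\le\gamma(y(\tilde r))$. Equations \eqref{local}, \eqref{const} and \eqref{dK} now give
\begin{equation}
\partial_\tau\left[EA\int_{r_e}^rK\,d\tilde r\right]\le-\frac{EA\Delta_p}{h}\int_{r_e}^r\sqrt{2h}\,Z\,d\tilde r,\qquad Z(\tilde r)=\left(\frac14+\frac{5M}{4\tilde r}\right)\frac{r}{\tilde r}-\frac{11}{24}.
\end{equation}
We have $Z\ge0$ for $\tilde r\le\min(r,6M)$, which settles the case $r\le6M$. For $r>6M$, the inequality $\ln(r/6M)\ge1-6M/r$ gives
\begin{equation}
\int_{6M}^rZ\,d\tilde r=\frac r4\ln\frac{r}{6M}-\frac{r-6M}{4}\ge0 .
\end{equation}
Both $Z$ and $\sqrt{2h}$ decrease with $\tilde r$. Chebyshev's integral inequality then gives $\int_{6M}^r\sqrt{2h}\,Z\,d\tilde r\ge0$, so the $\tau$ derivative is nonpositive in this case too.

The edge for $p_0$ lies at or inside $r_e$, and extending the integral down to it can only increase $F_0$. Hence $E_1F_1\le E_0F_0$. By Eq.~\eqref{dE}, $E_1\ge E_0$ for $r>r_e$, so $F_1\le F_0$ as well. We have proved:

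\medskip\noindent\textbf{Result 3.} \emph{Under Eq.~\eqref{hyp}, with both charges at most $M$, the flux, temperature and differential luminosity for $p_1$ do not exceed those for $p_0$ at any radius. In particular, for $Q\le M$ they never exceed the RN values with the same $M$, $Q$ and $\dot M$.}\medskip

The last statement follows because $p_0=Q^2x$ satisfies Eq.~\eqref{hyp} for every admissible $p_1$ of charge $Q$.

For the rational model, Eq.~\eqref{rational} gives
\begin{equation}
-\beta\,\partial_\beta\frac{\mathcal E}{D}=\frac{2\nu(1-\nu)^2}{1+3\nu}.
\end{equation}
This increases with $\nu$ as long as $6\nu^2+3\nu\le1$. That range contains $\nu\le2/9$, and hence $\beta D^2\le0.6$. For $r\ge4M$ we have $\beta D^2\le\beta C^2/256M^4$. Integrating over $\beta$ shows that Eq.~\eqref{hyp} holds for any two couplings $\beta_0<\beta_1$ with $\beta_1C^2\le150M^4$. For $Q\le M$, the disk therefore dims at every radius as $\beta$ grows in this range.

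The same holds for the metric of Ref.~\cite{UPO} whenever $\kappa^2C^2/2\le Q^2\le M^2$. The surplus charge adds a multiple of $x$ to the profile, which preserves admissibility and leaves $\Delta_p$ unchanged. The three couplings plotted there, with $\beta C^2\le50M^4$, lie in the range just found.

\section{Conclusions}

We have replaced the study of a single NLE model by limits that hold for all theories with $0\le v^2\le1$ outside the horizon. At a given shadow radius, the largest binding energy is the explicit curve \eqref{curve}, and it is reached by a non-Maxwellian theory. At a given charge $Q^2\le5M^2/4$, the largest efficiency is the RN value. Both limits end abruptly, at $b=3\sqrt{3/2}\,M$ and at $Q^2=5M^2/4$, where the supremum jumps to $100\%$. For $Q\le M$, Maxwell theory gives the brightest disk at every radius.

The EHT lower limits on $b$ lie above the first threshold. They do not bound the coupling of the rational model from above, but they restrict the binding energy in every admissible theory to less than $7.15\%$ for Sgr A* and $7.88\%$ for M87* at $1\sigma$.

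The proofs use only Eqs.~\eqref{metric} and \eqref{adm}. They therefore also cover magnetic solutions and two-invariant Lagrangians whose energy density satisfies these equations. In the two-invariant case, $b$ in Result 1 is the critical impact parameter of the spacetime metric, which neither polarization need follow. A bound in terms of the optical shadows of such theories, the flux comparison for $Q>M$, and rotating black holes are left for future work.

\end{document}
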